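# The independence process under singular errors: root-$n$ inference from regression estimators with logarithmic rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the empirical independence process in nonparametric regression with additive errors whose density has a jump, a kink or a power singularity at an endpoint. We propose a corrected residual process which has a root-$n$ expansion even if the regression estimator is extremely slow. If the error distribution is analytic away from its singular points, any estimator with uniform error $(\log n)^{-2-\epsilon}$ can be used, and the exponent 2 is sharp. With $r$ derivatives in place of analyticity the critical accuracy is $n^{-1/(2r)}$. For jumps, and for endpoint exponents below 2, the corrected process is asymptotically equivalent to the process of the unobserved errors. This gives distribution-free tests of model validity in every dimension and for functional covariates. For endpoint exponents above 4 the accuracy $n^{-1/4}$ is shown to be necessary.

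## 1 Introduction

Much of the inference in the model $Y=q(X)+\varepsilon$ rests on the independence of $\varepsilon$ and $X$. If the errors were observed, this assumption could be tested with the independence process of Hoeffding (1948) and Blum et al. (1961). As they are not, one works with residuals, and the question is how well $q$ must be estimated.

The known answers require smooth regression functions and polynomial rates. Akritas and Van Keilegom (2001) expanded the residual distribution function for a univariate covariate. Müller et al. (2009) did so in dimension $d$ for Hölder order above $3d/2$; see also Neumeyer and Van Keilegom (2010). Einmahl and Van Keilegom (2008) studied the independence process. Birke, Neumeyer and Volgushev (2017), the starting point of this paper, treated it for quantile regression with twice differentiable curves on $[0,1]$. They need a smooth positive error density, and they report that residual tests lose their level for $\chi^2_b$ errors with $b<2$. The recent debiased test of Wornbard et al. (2026) accepts arbitrary regression estimators, provided their error is $o_P(n^{-1/4})$.

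Closest to our work are Drees et al. (2019). For one-sided errors with endpoint exponent $\alpha$ and a univariate regression function of Hölder order $\beta$, they proved that residuals may replace errors on the whole line if $1/\beta<\alpha<2-1/\beta$.

We show that singular error densities make the problem far easier than these conditions suggest. Suppose that the error distribution is unknown but analytic apart from its singular points, as are the uniform, Laplace, exponential and $\chi^2_b$ ($b<8$) laws. Then the error distribution can be estimated, and independence tested, at the rate $n^{-1/2}$ from any regression estimator with uniform error $(\log n)^{-2-\epsilon}$. With error $(\log n)^{-2+\epsilon}$ this is impossible. No derivative of $q$ is needed. On $[0,1]^d$ the critical regularity is the modulus of continuity $(\log 1/h)^{-2}$, whatever $d$ is. Covariates may also be curves.

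The reason is as follows. The law of a residual is the error law convolved with the law of the estimation error, which we call the blur. For smooth errors the blur is confounded with the error law. A singular point, however, displays the blur at a scale on which two admissible error laws can hardly differ. The blur can therefore be estimated faster than $n^{-1/2}$ and removed.

Identifying unknown noise from a sharp feature of the signal is an established idea in deconvolution; see Butucea and Matias (2005), Hall and Qiu (2007) and Kneip et al. (2015). That the noise law can lower the rate required of a nuisance estimator was shown for partially linear models by Mackey et al. (2018) and Jin et al. (2025). Our lower bounds use the black-box formulation of Balakrishnan et al. (2023), random regression functions as in Wang et al. (2008), and the instability of analytic extrapolation [see Demanet and Townsend (2019)].

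Section 2 introduces the error classes and the estimator. Section 3 contains the expansions and the test, Section 4 the lower bounds, and Section 5 some concluding remarks. The proofs are in three appendices.

## 2 The model, the assumptions and the corrected estimator

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. with
$$Y_i=q(X_i)+\varepsilon_i,\qquad \varepsilon_i\text{ independent of }X_i. \tag{2.1}$$
The covariates have an arbitrary law $P_X$ on a measurable space $\mathcal X$. The errors have distribution function $F$ and density $f$.

Fix $M\ge2$ and $r\in\{8,9,\dots\}\cup\{\infty\}$, and let $J$ be a closed interval, possibly unbounded. For finite $r$, let $\mathcal C(J)$ consist of the functions whose derivatives of orders $0,\dots,r$ are continuous and bounded by $M$ on $J$. For $r=\infty$, let it consist of the real functions with a holomorphic extension, bounded by $M$, to $\{z:\operatorname{dist}(z,J)<1/M\}$. Put
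$$N_n=n^{1/(2r)}\quad(r<\infty),\qquad N_n=(\log n)^2\quad(r=\infty).$$
We assume $F\in\mathcal F$, where $\mathcal F$ is one of the following two classes of continuous distribution functions.

**(F1) The piecewise smooth class $\mathcal P$.** There are between 1 and $M$ break points, at least $1/M$ apart. On each of the closed intervals $J$ into which they divide $\mathbb R$, we have $F\in\mathcal C(J)$. Each break point $y$ is either a *jump*, $|f(y+)-f(y-)|\ge1/M$, or a *kink*, where $f$ is continuous and $|f'(y+)-f'(y-)|\ge1/M$. The origin is the leftmost jump, or the leftmost kink if there is no jump.

**(F2) The boundary class $\mathcal B=\bigcup_{1/M\le\alpha\le4}\mathcal B_\alpha$.** With $\omega(y)=y_+/(1+y_+)$, the class $\mathcal B_\alpha$ consists of the $F=\omega^\alpha g$ with $g\in\mathcal C([0,\infty))$ and $g(0)\ge1/M$.

The position of the origin only fixes the additive constant in $q$. The break points and the exponent $\alpha$ are unknown. We distinguish two cases, which overlap.

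- *Case I:* $F\in\mathcal P$ has a jump, or $F\in\mathcal B_\alpha$ with $\alpha<2$.
- *Case II:* $F\in\mathcal P$ has no jump, or $F\in\mathcal B_\alpha$ with $1<\alpha<4$.

**Remark 2.1** For $r=\infty$ and large $M$, the class $\mathcal P$ contains the uniform, triangular, exponential, truncated normal and asymmetric Laplace laws, after translation. The classes $\mathcal B_\alpha$ contain the gamma, Fisher, half-normal and Rayleigh laws. For $\chi^2_b$ we have $\alpha=b/2$. All these classes are infinite-dimensional. ■

Split the sample into halves $I_1,I_2$. For $k=1,2$ let $\hat q_k$ be any estimator computed from the observations outside $I_k$. Define the residuals $R_i=Y_i-\hat q_k(X_i)$, $i\in I_k$.

**(A1)** The sequence $\delta_n$ satisfies $n^{-1/10}\le\delta_n\le N_n^{-a}$ for some $a>1$.

**(A2)** There is an unknown constant $\xi$ such that, for $k=1,2$,
$$P_X\{x:|q(x)-\hat q_k(x)-\xi|>\delta_n\}=O_P(n^{-3/4}).$$

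**(A3)** $\mathcal A$ is a pointwise measurable VC class of subsets of $\mathcal X$. It contains $\mathcal X$ and is closed under complements.

In (A2), $\delta_n$ is only an upper bound. The constant $\xi$ allows $\hat q_k$ to estimate a conditional quantile, the conditional mean or a boundary curve.

Let $n_A$ be the number of $X_i$ in $A$, and let $\mathcal A_n=\{A\in\mathcal A:n_A\ge n/2\}$. For $A\in\mathcal A_n$, let $H_{n,A}$ be the empirical distribution function of the $R_i$ with $X_i\in A$. Let $F_{n,A}$ be that of the corresponding unobserved $\varepsilon_i$. Distribution functions are identified with their measures. We measure the fit of a distribution function $H$ by
$$D_A(H)=\sup_{I\text{ interval}}\frac{|H_{n,A}(I)-H(I)|}{(H_{n,A}(I)+\delta_n^4)^{1/2}} .$$
Consider the candidates $(\tilde F*\tilde G)(\cdot-z)$, where $\tilde F\in\mathcal F$, $z\in\mathbb R$, and $\tilde G$ is a probability measure on $[-\delta_n,\delta_n]$. Let $\tilde H_A=(\tilde F_A*\tilde G_A)(\cdot-z_A)$ minimize $D_A$ among them up to $n^{-1/2}$. The corrected estimator is
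$$\hat F_A(y)=H_{n,A}(y+z_A)+\tilde F_A(y)-(\tilde F_A*\tilde G_A)(y). \tag{2.2}$$
It is the residual distribution function with the fitted effect of the blur subtracted. The results below hold for every choice of near-minimizers, in outer probability where necessary.

## 3 Expansions of the independence process and a test of the model

The expansions in this section are uniform over the model. That is, $P_X$, $q$ and $F$ may depend on $n$, provided $M$, $r$, $a$ and the VC index are fixed and $\alpha$ stays in a compact subset of $(0,2)$ in Case I, or of $(1,4)$ in Case II.

In Case II we centre at a quantile. Fix $\tau\in(0,1)$, let $F(\zeta)=\tau$, and assume $f(\zeta)\ge1/M$. Put $Q_A=\inf\{y:\hat F_A(y)\ge\tau\}$ and $\hat F^0_A=\hat F_A(\cdot+Q_A)$.

**Theorem 3.1** *Assume (2.1), $F\in\mathcal F$ and (A1)–(A3). The following expansions hold uniformly in $A\in\mathcal A_n$ and $y\in\mathbb R$.*

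*(a) In Case I there is $c>0$ such that*
$$\hat F_A(y)=F_{n,A}(y)+O_P(\delta_n^c\,n^{-1/2}).$$

*(b) In Case II,*
$$\hat F^0_A(y)=F_{n,A}(y+\zeta)-\frac{f(y+\zeta)}{f(\zeta)}\big(F_{n,A}(\zeta)-\tau\big)+o_P(n^{-1/2}).$$

The proof is given in Appendix A. Taking $A=\mathcal X$ gives a root-$n$ estimator of the error distribution.

Define the independence process by
$$S_n(A,y)=\frac{n_A}{\sqrt n}\big(\hat F_A(y)-\hat F_{\mathcal X}(y)\big)\quad\text{for }A\in\mathcal A_n,$$
and by $S_n(A,y)=-S_n(A^c,y)$ otherwise. Define $S_n^0$ in the same way from $\hat F_A^0$.

**Corollary 3.2** *Under the assumptions of Theorem 3.1 we have in Case I, uniformly in $A\in\mathcal A$ and $y\in\mathbb R$,*
$$S_n(A,y)=\frac1{\sqrt n}\sum_{i=1}^n\big(I\{\varepsilon_i\le y\}-F(y)\big)\big(I\{X_i\in A\}-P_X(A)\big)+o_P(1).$$
*In Case II the same holds for $S_n^0$, with the first factor replaced by*
$$I\{\varepsilon_i\le y+\zeta\}-F(y+\zeta)-\frac{f(y+\zeta)}{f(\zeta)}\big(I\{\varepsilon_i\le\zeta\}-\tau\big).$$
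*For fixed $P_X$ and $F$ these processes converge weakly in $\ell^\infty(\mathcal A\times\mathbb R)$ to centred Gaussian processes.*

The expansion in Case II is the one that Birke et al. (2017) obtained for the location model with smooth curves and a smooth error density.

**Remark 3.3** In Case I, let $\mathcal A$ consist of the sets $\{x:T(x)\le t\}$ and their complements, where $T(X)$ is real and continuously distributed. Then $\sup|S_n|$ converges in law to the supremum of the absolute value of a completely tucked Brownian sheet. The test that rejects for large $\sup|S_n|$ is thus asymptotically distribution-free and needs no bootstrap. Under contiguous alternatives the remainder is still $o_P(1)$, so the local power equals that of the test based on the true errors. ■

**Remark 3.4** The tests are consistent. Suppose that the conditional laws of $Y$ are continuous with unique $\tau$-quantiles $q(x)$, and that (A2) holds for this $q$. Let $F_A$ be the law of $Y-q(X)$ given $X\in A$, and suppose that $F_A\ne F_{\mathcal X}$ for some $A\in\mathcal A$ with $P_X(A)>0$.

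The last two terms in (2.2) differ by $o(1)$, uniformly over all candidates. Hence each of $\hat F_{\mathcal X}$, $\hat F_A$, $\hat F_{A^c}$, when defined, is uniformly within $o_P(1)$ of a translate of $F_{\mathcal X}$, $F_A$, $F_{A^c}$, respectively. These three laws have the same unique $\tau$-quantile, so neither $F_A$ nor $F_{A^c}$ is a translate of $F_{\mathcal X}$. Therefore $\sup|S_n|$ and $\sup|S_n^0|$ grow at the rate $\sqrt n$. ■

Assumption (A2) is very weak in the analytic case.

**Corollary 3.5** *Let $r=\infty$, and let $f\ge1/M$ within distance $1/M$ of a $\tau$-quantile. Suppose that for each $k\ge2$ we know a partition of $\mathcal X$ into at most $k$ measurable cells, on each of which $q$ oscillates by $O((\log k)^{-s})$, where $s>2$. Then sample $\tau$-quantiles within cells satisfy (A1) and (A2), for every $P_X$. This covers the following two situations.*

*(i) $\mathcal X=[0,1]^d$ and $|q(x)-q(x')|\le M(\log(e/\|x-x'\|_\infty))^{-s}$ with $s>2$.*

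*(ii) $q$ is $M$-Lipschitz on a metric space with $h$-entropy $O(h^{-b})$, where $b<1/2$.*

Part (i) includes every Hölder class in every dimension. Part (ii) includes covariates that are curves in a Hölder ball of order above 2 on $[0,1]$, with the supremum norm.

## 4 Sharpness of the conditions

Write $d(F,F')=\inf_t\|F(\cdot+t)-F'\|_\infty$. Let $X$ be uniform on $[0,1]$, and suppose that all we know about $q$ is $\|q\|_\infty\le\delta_n$. Then $\hat q_k=0$ satisfies (A2).

**Theorem 4.1** *Let $F$ be the standard gamma law with shape $\alpha$, regarded as an element of $\mathcal B_\alpha$, or the standard exponential or Laplace law, regarded as an element of $\mathcal P$. Let $M$ be large enough. Suppose that either*

*(i) $\delta_n=N_n^{-a}$ with $0<a<1$, or*

*(ii) $F$ is a gamma law with $\alpha>4$, and $n^{1/4}\delta_n\to\infty$.*

*Then there are $F_n$ in the same class as $F$ with $\sqrt n\,d(F,F_n)\to\infty$ and the following property. Consider testing the hypothesis that the errors have law $F$ against either of these alternatives:*

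- *the errors have law $F_n$;*
- *the errors have law $F$ given $X\le1/2$, and law $F_n$ given $X>1/2$.*

*For every test, the maximal probabilities of the two kinds of error sum to at least $1-o(1)$.*

The proof is given in Appendix B. By the first alternative, no estimator of the error law is uniformly root-$n$ consistent, even up to translation. By the second, every uniformly valid test of the model is powerless against alternatives that would be detected with probability tending to one if the errors were observed.

Theorems 3.1 and 4.1(i) identify $1/N_n$ as the critical accuracy. Part (ii) shows that the bound $\alpha<4$ cannot be raised. For $\chi^2_b$ errors, a logarithmic rate suffices if $b<8$, whereas the rate $n^{-1/4}$ is necessary if $b>8$.

**Corollary 4.2** *Let $r=\infty$, and let $F$ be as in Theorem 4.1. For suitable designs $P_X$, depending on $n$, the impossibility of uniform root-$n$ estimation holds over the class in Corollary 3.5(i) if $s<2$. It also holds over the Lipschitz functions on a metric space whose $h$-entropy is at least of order $h^{-b}$ with $b>1/2$.*

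## 5 Conclusion

For errors with a singular point, root-$n$ inference on the error law and on its independence of the covariates needs almost no accuracy in the regression step. The critical accuracy depends on the smoothness of the error law between its singular points. In the analytic case it is $(\log n)^{-2}$, and the dimension of the covariate plays no role.

The results have limits. They concern the location model and do not cover an unknown scale function. A mixture of rescaled copies of a law with one singular point is again such a law, so an error in the scale is not displayed at that point. The borderline values $a=1$ and $\alpha=4$ remain open. The constant $M$ is treated as known. We have not studied algorithms for minimizing $D_A$, or finite-sample behaviour.

## Appendix A: Proofs of the expansions

Throughout, $n$ is large, and $C,c$ are positive constants that may change from line to line. We write
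$$\delta=\delta_n,\quad N=N_n,\quad L=\log(1/\delta),\quad \eta=L^2n^{-1/2},\quad \varrho=13\delta .$$
By (A1),
$$\delta N\le\delta^c,\qquad n^{-1/2}\le\delta^5,\qquad \eta=o(\delta^4).$$
Powers of $L$ are absorbed into factors $\delta^c$. The members of $\mathcal F$ are uniformly Hölder continuous of order $1/M$.

The main step is the following deterministic result, which is proved in Appendix C.

**Proposition A.1** *Let $F$ be in Case I or II, and let $\tilde F\in\mathcal F$. Let $G,\tilde G$ be probability measures on $[-\delta,\delta]$, and put $H=F*G$ and $\tilde H=(\tilde F*\tilde G)(\cdot-z)$. Suppose that*
$$|H(I)-\tilde H(I)|\le6\eta\,(H(I)+\delta^4)^{1/2}\quad\text{for all intervals }I. \tag{A.1}$$
*Then $|z|\le\varrho$. Moreover there is $t$ with $|t|\le\varrho$, and $t=0$ in Case I, such that*
$$\sup_y\big|(H-\tilde H)(y+z)-F(y+t)+\tilde F(y)\big|\le C\delta^c\eta .$$

We also use a standard maximal inequality [Giné and Guillou (2001), Proposition 2.1]. If $\mathcal D$ is a VC class of sets of probability at most $\sigma^2\le1$, then the empirical measure $P_m$ of $m$ observations satisfies
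$$E\sup_{\mathcal D}|P_m-P|\le C\Big(\sigma\sqrt{\log(e/\sigma)/m}+\log(e/\sigma)/m\Big). \tag{A.2}$$

**Proof of Theorem 3.1.** Shifting all residuals only shifts $z_A$, so we may take $\xi=0$. Put $\Delta_k=q-\hat q_k$. Given the other half of the sample, the pairs $(X_i,R_i)$ with $i\in I_k$ are i.i.d., with law $P_k$, say. Let $\bar P$ be the mixture of $P_1$ and $P_2$ with weights $|I_k|/n$, and let $P_n$ be the empirical measure of all $n$ pairs.

With probability tending to one, $P_X(A)\ge1/3$ for all $A\in\mathcal A_n$. Put $\bar H_A(I)=\bar P(A\times I)/P_X(A)$. Let $G_A$ be the corresponding mixture of the laws of $\Delta_k(X)$ given $X\in A$, with values clipped to $[-\delta,\delta]$. Put $H_A=F*G_A$. By independence and (A2),
$$\sup_{A,I}|\bar H_A(I)-H_A(I)|=O_P(n^{-3/4})=o_P(\delta^2n^{-1/2}). \tag{A.3}$$

*Step 1: the true law fits.* Apply (A.2) conditionally, in each half, to the sets $A\times I$ with $P_k(A\times I)\le2^j\delta^4$. Summing over the $O(L)$ relevant values of $j$ gives
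$$\sup_{A,I}\frac{|(P_n-\bar P)(A\times I)|}{(\bar P(A\times I)+\delta^4)^{1/2}}=O_P(L^{3/2}n^{-1/2}).$$
We have the identity
$$\frac{n_A}{n}(H_{n,A}-\bar H_A)(I)=(P_n-\bar P)(A\times I)-\bar H_A(I)\,(P_n-\bar P)(A\times\mathbb R). \tag{A.4}$$
Together with (A.3), this shows that with probability tending to one
$$|H_{n,A}(I)-H_A(I)|\le\eta\,(H_A(I)+\delta^4)^{1/2}\quad\text{for all }A\in\mathcal A_n\text{ and all }I.$$
Since $\eta=o(\delta^4)$, the quantities $H_{n,A}(I)+\delta^4$ and $H_A(I)+\delta^4$ then agree within a factor 2. Thus $D_A(H_A)\le2\eta$ and $D_A(\tilde H_A)\le3\eta$, and (A.1) holds for $H_A$ and $\tilde H_A$.

By (2.2), $\hat F_A(y)=\tilde F_A(y)+(H_{n,A}-\tilde H_A)(y+z_A)$. Proposition A.1 therefore gives
$$\hat F_A(y)=F(y+t_A)+(H_{n,A}-H_A)(y+z_A)+O(\delta^c\eta). \tag{A.5}$$

*Step 2: the empirical term.* For $|z|\le\varrho$ compare the events
$$\{X\in A,\ \varepsilon+\Delta_k(X)\le y+z\}\quad\text{and}\quad\{X\in A,\ \varepsilon\le y\}.$$
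Given $\Delta_k$, their two set differences range over a VC class whose index does not depend on $\Delta_k$. These differences have probability at most $C\delta^{1/M}+O_P(n^{-3/4})$. Put $\nu_A=F_{n,A}-F$. By (A.2), (A.3), (A.4) and the analogue of (A.4) for $\nu_A$,
$$(H_{n,A}-H_A)(y+z)=\nu_A(y)+O_P(\delta^cn^{-1/2})$$
uniformly. Hence
$$\hat F_A(y)=F(y+t_A)+\nu_A(y)+O_P(\delta^cn^{-1/2}). \tag{A.6}$$
In Case I we have $t_A=0$, and (a) follows.

*Step 3: centring.* In Case II the density $f$ is uniformly Hölder continuous. Also $\nu_A=O_P(n^{-1/2})$, and by (A.2) its increments over distances at most $2\varrho$ are $o_P(n^{-1/2})$. So (A.6) first gives $Q_A+t_A-\zeta=O_P(n^{-1/2})$, and then
$$Q_A+t_A-\zeta=-\nu_A(\zeta)/f(\zeta)+o_P(n^{-1/2}).$$
Evaluating (A.6) at $y+Q_A$ and expanding $F$ proves (b). □

**Proof of Corollary 3.2.** For $A\in\mathcal A_n$, Theorem 3.1 gives the stated sums with $n_A/n$ in place of $P_X(A)$. These sums change sign when $A$ is replaced by $A^c$, so the expansion extends to all of $\mathcal A$. Replacing $n_A/n$ by $P_X(A)$ costs $O_P(n^{-1/2})$. The summands range over products of bounded Donsker classes, which gives weak convergence. □

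**Proof of Corollary 3.5.** Take $k=\lfloor n^{1/10}\rfloor$. The cells of probability below $n^{-17/20}$ have total probability at most $n^{-3/4}$. With probability tending to one, every other cell contains at least $n^{3/20}/4$ observations of each half.

By Hoeffding's inequality, the sample $\tau$-quantile of the errors in such a cell is within $n^{-1/20}$ of $\zeta$, except with probability $2\exp(-cn^{1/20})$. Thus $|\hat q_j-q-\zeta|=O((\log n)^{-s})$ on all these cells, for $j=1,2$. So (A1) and (A2) hold with $\delta_n=(\log n)^{-2a}$, $1<a<s/2$. In (i) use equal cubes. In (ii) use a minimal covering, which gives $s=1/b$. □

## Appendix B: Proofs of the lower bounds

**Proof of Theorem 4.1.** We shall construct $F_n$, and probability measures $G_n,G_n'$ on $[-\delta,\delta]$, such that
$$n\,\mathrm{He}^2(F*G_n,\,F_n*G_n')\to0,\qquad \sqrt n\,d(F,F_n)\to\infty, \tag{B.1}$$
where $\mathrm{He}$ is the Hellinger distance.

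This suffices. Divide $[0,1]$ into $2n^3$ equal cells, and give $q$ independent random values on them. Draw these values from $G_n$ where the errors have law $F$, and from $G_n'$ where they have law $F_n$. With probability at least $1-1/n$ no cell contains two covariates. Up to this error the observations are i.i.d., and $Y$ has conditional law $F*G_n$ or $F_n*G_n'$. By (B.1) the three resulting laws of the sample are within $o(1)$ of each other in total variation.

To bound $d$ from below we use the translation invariant functional
$$J(F)=Ee^{-(\varepsilon-\varepsilon')^2/2}=E|\varphi_F(Z)|^2 .$$
Here $\varepsilon,\varepsilon'$ are independent with law $F$, $\varphi_F$ is the characteristic function, and $Z$ is standard normal. Integration by parts gives $|J(F)-J(F')|\le4\,d(F,F')$.

*Part (i), $r=\infty$.* Put $\epsilon=n^{-1/2}/\log n$ and $\kappa=(\log n)/8$, and define the entire function
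$$h(v)=\epsilon\,e^{-2v}\cos^2\big(\kappa\sqrt{v-\delta}\big).$$
It is nonnegative on $\mathbb R$ and at most $\epsilon e^{-2v}$ for $v\ge\delta$. If $\operatorname{dist}(z,[0,\infty))\le1/2$, then $|\operatorname{Im}\sqrt{z-\delta}|\le1$, and so
$$|h(z)|\le n^{-1/4}e^{-2\operatorname{Re}z}. \tag{B.2}$$
Let $W$ have density $h$ on $(0,\infty)$, with its remaining mass $1-m$ at 0. Then $m\to0$. Let $G_n$ have density $h$ on $(0,\delta]$, with its remaining mass at 0. Put $F_n=F*W$, and let $G_n'$ be the point mass at 0.

For each of our laws $\int_0^\infty f(y-v)e^{-2v}dv\le Cf(y)$. Hence the densities of $F*G_n$ and $F_n$ differ by at most $C\epsilon f$. Both are at least $f/2$, so $\mathrm{He}^2\le C\epsilon^2=o(1/n)$.

Next we check that $F_n$ lies in the class. For the one-sided laws and $y\ge0$,
$$F_n(y)=(1-m)F(y)+y\int_0^1F((1-\vartheta)y)\,h(\vartheta y)\,d\vartheta .$$
For $\operatorname{Re}z>-1/2$, the ratio $\omega((1-\vartheta)z)/\omega(z)=(1+z)/((1-\vartheta)^{-1}+z)$ has modulus at most one. By (B.2), $F_n-F$ and $(F_n-F)/\omega^\alpha$ therefore extend holomorphically and tend to zero uniformly near $[0,\infty)$. For the Laplace law one adds $\int_0^\infty F(-v)h(y+v)\,dv$ for $y\ge0$, to which (B.2) applies as well. For $y\le0$, $F_n$ is then a multiple of $e^y$. In the class $\mathcal P$ the jump or kink of $f$ is only multiplied by $1-m$. So $F_n$ is in the class.

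Finally, for $|x|\le1$,
$$1-|\varphi_W(x)|^2\ge2(1-m)\int_0^\delta(1-\cos xv)\,h(v)\,dv\ge c\,x^2\int_0^\delta v^2h(v)\,dv .$$
On $[0,3\delta/4]$ we have $\cos^2(\kappa\sqrt{v-\delta})=\cosh^2(\kappa\sqrt{\delta-v})\ge e^{\kappa\sqrt\delta}/4$. Therefore
$$\sqrt n\,d(F,F_n)\ge c\sqrt n\,\big(J(F)-J(F_n)\big)\ge\frac{c\,\delta^3}{\log n}\exp\big((\log n)^{1-a}/8\big)\to\infty .$$

*Part (i), $r<\infty$.* Choose $a<a'<1$ and put $\sigma=N^{-a'}$. With a smooth $\chi\not\equiv0$ supported in $[1,2]$, define
$$F_n(y)=F(y)+\frac{\sigma^r}{\log n}\,\chi(y)\cos(y/\sigma).$$
The perturbation and its first $r$ derivatives tend to zero, so $F_n$ is in the class. Let $G_n=G_n'$ have density $\delta^{-1}\psi(\cdot/\delta)$, where $\psi$ is a smooth density supported in $[-1,1]$.

Repeated integration by parts shows that the density of $(F_n-F)*G_n$ is $O((\sigma/\delta)^j)$ for every $j$. Its support is bounded, so the total variation distance between $F*G_n$ and $F_n*G_n$ is $O(n^{-2})$.

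Since $F_n=F$ near $y=3$, any translation $t$ with $\|F(\cdot+t)-F_n\|_\infty$ small satisfies $|t|\le C\|F(\cdot+t)-F_n\|_\infty$. Comparing the two functions on $[1,2]$ then gives $d(F,F_n)\ge c\,n^{-a'/2}/\log n$.

*Part (ii).* Fix a large $K$ and put $\sigma^2=Kn^{-1/2}$, so that eventually $\sigma\le\delta$. Let $G_n$ be uniform on $\{-\sigma,\sigma\}$, and let $G_n'$ be the point mass at 0.

As $\alpha>4$, the function $f''/(2f)$ belongs to $L^2(F)$ and has mean zero. Choose a polynomial $P$ in $\omega(y)$, with mean zero, within $K^{-2}$ of it in $L^2(F)$. Let $F_n$ have density $f(1+\sigma^2P)$. Then $F_n\in\mathcal B_\alpha$ for large $n$.

Both $F*G_n$ and $F_n$ give mass $O(\sigma^\alpha)=o(\sigma^4)$ to $(-\infty,2\sigma]$. For $y>2\sigma$, the ratio $(f*G_n-f)/(\sigma^2f)$ is bounded by $C(1+y^{-2})\in L^2(F)$, and it converges pointwise to $f''/(2f)$. Thus
$$\mathrm{He}^2(F*G_n,F_n)\le C\sigma^4\big(K^{-4}+o(1)\big)\le CK^{-2}/n .$$
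On the other hand,
$$J(F)-J(F*G_n)=E\big[|\varphi_F(Z)|^2\sin^2(\sigma Z)\big]\ge c\sigma^2,\qquad |J(F*G_n)-J(F_n)|\le C\sigma^2K^{-2}.$$
So $\sqrt n\,d(F,F_n)\ge cK$. Letting $K$ tend to infinity slowly enough gives (B.1). □

**Proof of Corollary 4.2.** In the metric case put $s=1/b$. Choose $a\in(s/2,1)$, so that $\delta=(\log n)^{-2a}=o((\log n)^{-s})$. Let $P_X$ be uniform on $n^3$ points, and give $q$ independent values in $[-\delta,\delta]$ at these points, as in the previous proof.

In the cube, take the points equally spaced on a coordinate axis and interpolate linearly in that coordinate. The resulting modulus of continuity is at most $2\delta\min(1,n^3h)$, which is below $M(\log(e/h))^{-s}$. In the metric space, take the points at mutual distance at least $c(\log n)^{-s}\ge2\delta$, and use McShane's Lipschitz extension. Now apply (B.1). □

## Appendix C: Technical results

We first prove two lemmas. The first says that differences of error laws vary slowly on the scale $\delta$. The second says that a change in the blur is fully visible near the singular point.

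**Lemma C.1** *Let $J$ have length at least $1/(2M)$, and let $h$ be a linear combination of two members of $\mathcal C(J)$ with coefficients bounded by 2. Then*
$$\|h^{(j)}\|_J\le C_jN^j\big(\|h\|_J+n^{-1/2}\big)$$
*for $j=1$. If $r=\infty$, this holds for every fixed $j$.*

**Proof.** Fix $y\in J$ and an interval $I\subset J$ containing $y$. Let $P$ be the Taylor polynomial of $h$ at $y$ of degree $k$. For finite $r$ take $k=r-1$ and $|I|=1/N$. For $r=\infty$ take $k=\lceil\log n\rceil$ and $|I|=1/(3M)$. In both cases $\|h-P\|_I\le Cn^{-1/2}$. Apply Markov's inequality $\|P'\|_I\le2k^2|I|^{-1}\|P\|_I$ a total of $j$ times. □

Put $p=1$ in Case I and $p=2$ in Case II. For $F\in\mathcal P$ put $\alpha=p$.

**Lemma C.2** *Let $\mu$ be the difference of two probability measures on $[-\varrho,\varrho]$, with equal means in Case II. Let $\Omega$ be the oscillation of $F*\mu$ on $[-2\varrho,2\varrho]$. Then, for all $y$,*
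$$|F*\mu(y)|\le C\Omega\quad(F\in\mathcal P),\qquad |F*\mu(y)|\le C\Omega\,\big(\omega(y\vee\delta)/\delta\big)^{\alpha-p}\quad(F\in\mathcal B).$$

**Proof.** Put $T_\beta(y)=\int(y-v)_+^\beta\,\mu(dv)$ and $V=\varrho^{-\alpha}\sup_{y\le2\varrho}|T_\alpha(y)|$. For $\beta>\alpha$, the function $T_\beta$ is a multiple of the fractional integral of $T_\alpha$ of order $\beta-\alpha$. Hence
$$|T_\beta(y)|\le CV\varrho^\beta\quad\text{for }y\le2\varrho. \tag{C.1}$$
On $[\varrho,2\varrho]$ the function $T_4$ is a polynomial, and its coefficients give $|\int(\varrho-v)^j\mu(dv)|\le CV\varrho^j$ for $j\le4$. These moments vanish for $j<p$. Taylor's formula reads
$$\psi(v)=\sum_{j\le4}\psi^{(j)}(\varrho)\frac{(v-\varrho)^j}{j!}-\frac1{24}\int_{-\varrho}^{\varrho}(y-v)_+^4\,\psi^{(5)}(y)\,dy .$$
Integrating it against $\mu$ yields
$$\Big|\int\psi\,d\mu\Big|\le CV\sum_{j=p}^5\varrho^j\,\|\psi^{(j)}\|_{[-\varrho,\varrho]} . \tag{C.2}$$

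On $[-3\varrho,3\varrho]$ we can write
$$F=\sum_{j=0}^5c_j\,y_+^{\alpha+j}+F_1 ,$$
where $|c_0|\ge1/(2M)$ and $|c_j|\le C$. The remainder $F_1$ is six times continuously differentiable, with $|F_1^{(j)}|\le C\varrho^{\alpha+1-j}$ for $p<j\le6$. For $\mathcal B$ this is Taylor's formula for $g(y)/(1+y)^\alpha$. For $\mathcal P$ the sum removes the jumps of the derivatives.

By (C.1), and by (C.2) applied to translates of $F_1'$, the function $F*\mu-c_0T_\alpha$ oscillates by at most $CV\varrho^{\alpha+1}$ on $[-2\varrho,2\varrho]$. Since $T_\alpha$ vanishes on $(-\infty,-\varrho]$, we obtain $V\varrho^\alpha\le C\Omega$.

For $F\in\mathcal P$, use (C.2) at distance more than $2\varrho$ from the break points. Near a break point use the same kind of expansion, with (C.1) and (C.2). This gives $|F*\mu|\le CV\varrho^p\le C\Omega$.

For $F\in\mathcal B$, we have $|F*\mu|\le\Omega$ on $(-\infty,2\varrho]$, because $F*\mu$ vanishes on $(-\infty,-\varrho]$. For $y>2\varrho$, the bounds $|F^{(j)}|\le C\omega^{\alpha-j}$ and (C.2) give $|F*\mu(y)|\le CV\varrho^p\omega(y)^{\alpha-p}$. □

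**Proof of Proposition A.1.** We show below, for each class, that $|z|\le11\delta$. Granting this, let $G'$ be $\tilde G$ shifted by $z$. Put $t=0$ in Case I. In Case II, let $t$ be the mean of $G'$ minus the mean of $G$. Let $\mu$ be $G$ minus the shift of $G'$ by $-t$, and put $u=F(\cdot+t)-\tilde F$. Then $|t|\le\varrho$, the measure $\mu$ satisfies the assumptions of Lemma C.2, and
$$H-\tilde H=F*\mu+u*G'. \tag{C.3}$$
It is therefore enough to prove
$$\|F*\mu\|_\infty+\sup_{|v|\le\varrho}\|u(\cdot+v)-u\|_\infty\le C\delta^c\eta. \tag{C.4}$$

***The class $\mathcal P$.***

*Step 1: the break points match.* Consider the third difference
$$H(y+2\delta)-3H(y-2\delta)+3H(y-6\delta)-H(y-10\delta).$$
It is $O(\delta^3)$ if $F$ has no break point within $11\delta$ of $y$. It is $O(\delta^2)$ if $F$ has no jump there.

If $y$ is a break point, subtract from $F$ a smooth extension of its left piece. What remains contributes only to $H(y+2\delta)$. So the third difference has modulus at least $c\delta$ at a jump and at least $c\delta^2$ at a kink.

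The same holds for $\tilde H$ and $\tilde F(\cdot-z)$, and $\|H-\tilde H\|_\infty=o(\delta^3)$. Hence the break points of $F$ and of $\tilde F(\cdot-z)$ correspond one to one, with the same types, at distances at most $11\delta$. By the choice of the origin, $|z|\le11\delta$.

*Step 2: the shape of $u$.* The break points of $F(\cdot+t)$ and $\tilde F$ divide the line into long intervals, of length at least $1/(2M)$, and short intervals between corresponding break points. Put $U=\|u\|_\infty+n^{-1/2}$. Then $U=O(\delta)$.

On the long intervals, Lemma C.1 gives $|u'|\le CNU$. There we also have $|u'|+|u''|=o(1)$, since $u\to0$ and $u'''$ is bounded.

On entering a short interval at a kink, $u''$ jumps by at least $1/M$. Inside the interval it varies by $O(\delta)$, so it has constant sign. Thus $u'$ is monotone there and continuous at both ends, and $|u'|\le CNU$ on this interval too.

For the same reason, $u$ itself is monotone on a short interval at a jump. Call its increment $d_j$. If there are jumps, then $t=0$, and the short interval at the origin is a single point. So in all cases $u$ oscillates by at most $C\delta NU$ on $[-3\varrho,3\varrho]$.

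*Step 3: conclusion.* By (A.1), the increments of $H-\tilde H$ over intervals of length $O(\delta)$ are at most $C\delta^{1/2}\eta$. Put $E=\delta^{1/2}\eta+\delta NU$. Then (C.3) gives $\Omega\le CE$, and Lemma C.2 gives $\|F*\mu\|_\infty\le CE$.

Now take the increment of (C.3) between the points $3\varrho$ to the left and to the right of a jump of $F$. This yields $|d_j|\le CE$. So the left side of (C.4) is at most $CE$.

Using (C.3) once more, $U\le C\eta+CE$. Since $\delta N\le\delta^c$, we get $U\le C\eta$ and $E\le C\delta^c\eta$. This proves (C.4).

***The class $\mathcal B$.***

Write $F=\omega^\alpha g$ and $\tilde F=\omega^{\alpha+\beta}\tilde g$. If $z>4\delta$, then $\tilde H(3\delta)=0$ and $H(3\delta)\ge c\delta^4$. If $z<-4\delta$, then $H(-\delta)=0$ and $\tilde H(-\delta)\ge c\delta^4$. Both contradict (A.1), so $|z|\le4\delta$.

Choose $\gamma$ with
$$\max(0,\alpha-p)<\gamma<\alpha/2,\qquad\text{and }\gamma<\alpha-1\text{ in Case II}.$$
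This is possible because $\alpha<2$ in Case I and $1<\alpha<4$ in Case II. Put
$$\|\psi\|_\gamma=\sup_y\frac{|\psi(y)|}{\omega(y\vee\delta)^\gamma},\qquad U=\|u\|_\gamma+n^{-1/2}.$$
By (A.1), $\|H-\tilde H\|_\gamma\le C\eta$. We claim that
$$|u(y)|\le C\delta^{c}\,U\delta^\gamma\quad(y\le4\varrho),\qquad \delta|u'(y)|\le C\delta^c\,U\omega(y)^\gamma\quad(y\ge2\varrho). \tag{C.5}$$

The claim implies (C.4). Indeed, it gives $\|u(\cdot+v)-u\|_\gamma\le C\delta^cU$ for $|v|\le\varrho$. With (C.3) it gives $\Omega\le C\delta^\gamma(\eta+\delta^cU)$. As $\gamma>\alpha-p$, Lemma C.2 yields $\|F*\mu\|_\gamma\le C(\eta+\delta^cU)$. Now (C.3) shows $U\le C\eta+C\delta^cU$, so $U\le C\eta$. A second use of Lemma C.2 gives
$$\|F*\mu\|_\infty\le C\eta\max(\delta^\gamma,\delta^{\gamma+p-\alpha})\le C\delta^c\eta .$$

It remains to prove (C.5). We use the intermediate scale $w=(\delta/N)^{1/2}$, and put
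$$\theta=\delta/w=wN\le\delta^c,\qquad Z=Uw^{\gamma-\alpha}.$$

*Step 1: a decomposition.* On $[w,3w]$ we have $H=F(1+O(\theta))$, $\tilde H=\tilde F(1+O(\theta))$ and $\eta/F=O(\delta^c)$. So $\tilde F/F=1+O(\delta^c)$ there. Comparing $w$ with $2w$ gives $\beta=O(\delta^c)$. Put
$$\lambda=\omega(w)^\beta,\qquad h=g-\lambda\tilde g,\qquad \Lambda=(\omega/\omega(w))^\beta-1,\qquad u_0=F(\cdot+t)-F.$$
Then $\lambda\to1$, and $|\Lambda|\le CL|\beta|$ on $[\delta,\infty)$. We have $u=u_0$ on $(-\infty,0]$. On $(0,\infty)$,
$$u=\omega^\alpha\bar u,\qquad \bar u=h+e,\qquad e=u_0/\omega^\alpha-\lambda\tilde g\Lambda .$$
In Case I, $u_0=0$, and all terms containing $t$ below are absent.

*Step 2: the size of the components.* Let $B=|\beta|+|t|/w+|h(w)|$. On $[w,\infty)$ we have $|\bar u|\le CZ$ and $|e|\le CLB$. By Lemma C.1, $|h'|\le CN(Z+LB)$ there. Hence, uniformly in $x\in[1,3]$,
$$\bar u(xw)=\alpha g(0)\frac tw\,\frac1x+h(w)-\tilde g(0)\,\beta\log x+o(B)+O\big(\theta(Z+LB)\big).$$
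The functions $1/x$, $1$ and $\log x$ are linearly independent on $[1,3]$, and $\theta L\to0$. Therefore $B\le CZ$.

Apply Lemma C.1 again, now on $[0,\infty)$, to get
$$\|h\|_{[0,\infty)}\le\|h\|_{[w,\infty)}+C\theta\big(\|h\|_{[0,\infty)}+n^{-1/2}\big).$$
Altogether,
$$|\beta|\le CZ,\qquad |t|\le CwZ,\qquad \|h\|_{[0,\infty)}\le CLZ,\qquad \|h'\|_{[0,\infty)}\le CNLZ. \tag{C.6}$$

*Step 3: the range $y\le w$.* For $y\le4\varrho$ we have $|u_0|\le C|t|\delta^{\alpha-1}$ and $\omega^\alpha|\Lambda|\le CL|\beta|\delta^\alpha$. So (C.6) gives
$$|u(y)|\le CU\delta^\gamma\big(\theta^{\alpha-1-\gamma}+L\theta^{\alpha-\gamma}\big),$$
where the first term occurs only in Case II. This is the first bound in (C.5).

For $2\varrho\le y\le w$, differentiation and (C.6) give $|u'(y)|\le CZ(wy^{\alpha-2}+Ly^{\alpha-1})$. Thus
$$\frac{\delta|u'(y)|}{Uy^\gamma}\le C\,\frac\delta y\Big[\Big(\frac yw\Big)^{\alpha-1-\gamma}+L\Big(\frac yw\Big)^{\alpha-\gamma}\Big],$$
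again with the first term only in Case II. Each term is a power of $y$, so it is largest at $y=\delta$ or at $y=w$. At both points it is $O(\delta^c)$.

*Step 4: the range $y\ge w$.* Put $l=(\delta w)^{1/2}$ and $I=[y,y+l]$. Then $l\le\delta^{3/4}$, $l/w=\theta^{1/2}$ and $Nl\le\theta$. Fix $m$ so large that $\theta^{m/2}\le\delta^5$. We approximate $\bar u$ on $I$ by a polynomial of bounded degree.

Write $u_0=t\int_0^1f(\cdot+\vartheta t)\,d\vartheta$ and $f=(\omega^\alpha)'g+\omega^\alpha g'$. This represents $e$ as an average of sums of three products $k\psi$. Each $k$ is holomorphic on the disc of radius $w/4$ about $y$, and is bounded there by $CLZ$. Each $\psi$ is a translate of $g$, $g'$ or $\tilde g$, and has seven bounded derivatives.

Replace $k$ and $\psi$ by their Taylor polynomials at $y$, of degrees $m$ and 6. Since $Z\le U\delta^{-4}$, the error on $I$ is at most
$$CLZ\big((l/w)^m+l^7\big)\le CU .$$
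Replace $h$ by its Taylor polynomial at $y$ as well. For finite $r$ use degree $r-1$, with error $Cl^r\le Cn^{-1/2}\le CU$. For $r=\infty$ use degree $m$, with error $C(Nl)^mLZ\le CU$ by Lemma C.1.

We obtain a polynomial $P$ of bounded degree with $P'(y)=\bar u'(y)$ and $\|P-\bar u\|_I\le CU$. As $\|\bar u\|_I\le U\omega(y)^{\gamma-\alpha}$, Markov's inequality gives $|\bar u'(y)|\le Cl^{-1}U\omega(y)^{\gamma-\alpha}$. Consequently
$$\delta|u'(y)|\le C\Big(\frac\delta w+\frac\delta l\Big)U\omega(y)^\gamma\le C\theta^{1/2}\,U\omega(y)^\gamma .$$
This proves (C.5), and with it the proposition. □
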